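# The Five Regret Regimes of Auctions and Pricing Games with Threshold Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the minimax regret of *threshold games*. In these games a learner posts prices, payoffs are piecewise polynomial, and the feedback reports comparisons between prices and hidden values, along with some of the values. Auctions, posted pricing, bilateral trade and the newsvendor problem are instances. In smooth environments with a single-price benchmark, finitely many rank tests assign every nontrivial game one of the exponents $1/2$, $3/5$, $2/3$, $3/4$ or $1$. Up to logarithmic factors, this exponent is achievable under every known fee schedule and is optimal for some fee schedule. For first-price auctions it is optimal without fees. With any number of prices, under a joint smoothness condition, the regret is either linear or $\tilde O(T^{3/4})$. If the feedback may be piecewise affine in the hidden values, learnability becomes undecidable.

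## 1 Introduction

A bidder in an advertising auction, a seller who posts prices and a broker who matches traders all learn in the same way. They name a number, the market compares it with values they cannot see, and they are told part of the result. The regret of these problems has been determined one at a time, with a new algorithm and a new hard instance for each payoff and feedback rule.

Cesa-Bianchi et al. (2024) did this for a first-price bidder who does not know its valuation, under four rules for disclosing the competing bid. Every rate they found was $\sqrt T$, $T^{2/3}$ or $T$. These are the rates of finite partial monitoring, although infinite games can have any exponent between $1/2$ and $1$ (Lattimore, 2022). They closed by asking for a framework that characterizes economic games with partial feedback, as has been done for partial monitoring and feedback graphs. We give such a framework for smooth environments, covering games of the following form.

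> **Threshold Game Protocol.** For $t=1,\dots,T$:
> 1. An outcome $\omega_t$, which includes a vector of hidden values, is generated.
> 2. The learner picks an action $\alpha_t$, consisting of a format and a vector of prices.
> 3. The learner earns $u(\alpha_t,\omega_t)$, pays a known fee $c(\alpha_t)$, and observes a signal $Z(\alpha_t,\omega_t)$.

The comparisons between prices and values decide which polynomial gives the payoff and which values are revealed. Formats model discrete choices, such as buying a report. The fee models bid-dependent costs. Taking the worst fee is analogous to allowing arbitrary losses on a feedback graph.

### 1.1 Overview of Our Results

The classification uses five conditions. Conditions (G) and (L) are global and local observability. Conditions (J1)–(J3) concern the jump in the payoff when a price crosses a hidden value.

| Conditions (first row that applies) | Regret | Examples |
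|---|---|---|
| (L) and (J1) | $\sqrt T$ | transparent first-price auctions, second-price auctions, newsvendor |
| (L) and (J2) | $T^{3/5}$ | first-price auctions or pricing with a paid report |
| (G) and (J3) | $T^{2/3}$ | semi-transparent or bandit first-price auctions, pricing, taxation |
| (G) | $T^{3/4}$ | bilateral trade, two prices allowed |
| none | $T$ | bilateral trade, one price |

*Table 1. Regret of nontrivial games with a single-price benchmark, for the worst fee and up to logarithmic factors.*

**Single-price benchmarks**

- One algorithm attains the rate in Table 1 for every fee, against an adaptive smooth adversary (Theorem 1).
- A fixed Lipschitz fee forces that rate in i.i.d. environments. No fee is needed if the environment can imitate one (Theorem 2).
- This gives the fee-free regret of first-price bidding under every threshold disclosure rule that shows the winner its value. A platform that *sells* transparency at a fixed charge induces the rate $T^{3/5}$ (Corollary 1).

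**Beyond one price**

- With any number of prices and any fixed fee, the regret under joint smoothness is either $\Omega(T)$ or $\tilde O(T^{3/4})$ (Theorem 3).
- No computable classification extends to piecewise-affine feedback (Theorem 4).

### 1.2 Technical Challenges

**The continuum.** Observability is an infinite system of linear equations, and a useful solution must have controlled variance. Comparisons are invariant under monotone maps, so we can pass to finite *frames* of bounded size. Random rounding followed by extrapolation turns a finite solution into an exactly unbiased estimator.

**The jump.** Two nearby prices earn very different payoffs only when a value falls between them. A signal that certifies this rare event yields a low-variance estimate. The regimes differ in which actions produce such signals. For example, $n$ paid reports rank the prices in an interval of length $w$ to accuracy $\sqrt{w/n}$, and a bandit algorithm then chooses among $1/w$ intervals. Balancing $n+T\sqrt{w/n}+\sqrt{T/w}$ gives $T^{3/5}$.

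**Lower bounds.** A failed rank test yields a signed measure that certain signals cannot detect. Placing it just left of a price and subtracting a copy placed just right creates a spike in the expected payoff. This one construction produces the hard instances for all three jump conditions.

### 1.3 Related Work

**Partial monitoring.** Cesa-Bianchi, Lugosi and Stoltz (2006) showed that learnable finite games have regret $O(T^{2/3})$. Theorem 3 is the analogue for threshold games. Bartók et al. (2014) classified finite games, and Alon et al. (2015) classified feedback graphs. Their bounds depend on the size of the game, so discretizing does not yield a classification for a continuum of prices. The information ratio (Lattimore, 2022) and the decision-estimation coefficient (Foster et al., 2022) express regret through optimization problems that must still be solved for each game.

**Economic games.** Individual rates in Table 1 are known for pricing (Kleinberg and Leighton, 2003), second-price auctions (Weed et al., 2016), first-price auctions and bilateral trade (Cesa-Bianchi et al., 2024, 2023), and taxation (Cesa-Bianchi, Colomboni and Kasy, 2025). Zhang et al. (2023) study a family of threshold problems under one censoring rule. Foscari et al. (2026) obtain the rate $\min\{T^{2/3},\sqrt T\gamma^{-1/4}\}$ for an auction whose side information survives with probability $\gamma$. The same tradeoff underlies our $T^{3/5}$ regime. Jin et al. (2026) study the tradeoff between samples and pricing queries.

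**Several prices.** Castiglioni et al. (2026a) learn multivariate distribution functions from one-bit queries and deduce $\tilde O(T^{3/4})$ regret for i.i.d. fixed-price markets. They improve this to $\tilde O(T^{7/10})$ in two dimensions (2026b). Theorem 3 extends the first exponent to every learnable threshold game and to adversaries. Its proof uses the sparse grids of Smolyak (1963).

**Algorithmic tools.** We use exponential weights with optimism (Auer et al., 2002), estimators that depend on the current weights (Lattimore and Szepesvári, 2020), and chaining (Cesa-Bianchi et al., 2017). Azar et al. (2022) estimate linear payoffs with random prices. Dai et al. (2026) exploit the low variance of interval queries on a tree.

**Undecidability.** Hanneke and Yang (2023) and Caro (2021) give undecidability results for abstract function classes. Simulating machines by piecewise-affine maps goes back to Moore (1990).

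## 2 The Learning Model

**The games.** An *outcome* is $\omega=(\theta,y)$, where $\theta$ belongs to a finite set of types and $y\in(0,1]^m$. A type may impose constraints $y_i\le y_j$, which lets a game refer to the order of the values. Let $\Omega$ be the set of outcomes.

An *action* is $\alpha=(a,x)$, where $a$ belongs to a finite set of formats and $0\le x_1\le\dots\le x_{d_a}\le1$. Let $\mathcal X$ be the set of actions, with the sup distance within a format and distance $1$ between formats.

For each format, type and comparison table $(\mathbb I\{y_i\le x_j\})_{i,j}$, a *threshold game* specifies:

- a polynomial in $(x,y)$, which gives the payoff $u(\alpha,\omega)$;
- a label $\ell$ and a possibly empty list of indices, which give the signal $Z(\alpha,\omega)=(\ell,y_{i_1},\dots,y_{i_r})$.

We rescale so that $u\in[0,1]$, and let $D\ge1$ bound the degrees. Some formats are designated *benchmark* formats. The game is *single-price* if each benchmark format has $d_a=1$. Other formats may have any number of prices.

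A *fee* is a known continuous function $c:\mathcal X\to[0,2]$. The *net payoff* is $u_c=u-c$, and the regret is
$$\sup_{\alpha\text{ benchmark}}\ \mathbb E\sum_{t=1}^T\big(u_c(\alpha,\omega_t)-u_c(\alpha_t,\omega_t)\big).$$

**The environments.** Fix $\sigma\in(0,1)$. A law on $\Omega$ is *smooth* if each coordinate $y_i$ has density at most $1/\sigma$. Correlations and ties are allowed. A *smooth adversary* draws $\omega_t$ from a smooth law chosen as a function of the past, as in Haghtalab et al. (2021). An i.i.d. environment uses one law throughout. Cesa-Bianchi et al. (2024) instead bound the joint, unconditional density, so their i.i.d. environments are a subclass of ours.

Implicit constants depend only on the game and $\sigma$, and $T$ is assumed large. Under a smooth law $P$, moving the prices by $\delta$ changes the comparison table with probability $O(\delta)$. Hence $\alpha\mapsto\mathbb E_Pu(\alpha,\omega)$ is $O(1)$-Lipschitz.

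**The frames.** The *$n$-frame* is the finite game in which values are *positions* in $[n]$ and prices are integers in $\{0,\dots,n\}$. Comparisons and signals are defined as before, and $\Omega_n$ denotes its set of outcomes. An *event* of a frame action is a nonempty level set of its signal. For $K\subseteq[n]$, an event is *$K$-local* if each of its outcomes has a coordinate in $K$.

A grid $0=\zeta_0<\dots<\zeta_n=1$ identifies position $i$ with the cell $(\zeta_{i-1},\zeta_i]$ and the frame price $\xi$ with $\zeta_\xi$. The real signal then determines the frame signal. Under a smooth law, a $K$-local event has probability at most $m/\sigma$ times the total length of the cells in $K$.

The *symbolic payoff* $U_\alpha(x)$ of a frame action maps each outcome in $\Omega_n$ to a polynomial in indeterminates $x$ and $z_1,\dots,z_n$. It is the polynomial selected by the comparison table, with $z_{y_i}$ substituted for the $i$-th value.

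**Definition 1.** A polynomial-valued function $F$ on $\Omega_n$ is *decodable* from a family of events if the coefficient of each monomial is a linear combination of their indicators.

Substituting for indeterminates preserves decodability. By linear duality, $F$ is not decodable exactly when there is a *certificate*: a signed measure $h$ on $\Omega_n$ that gives mass zero to every event of the family, while $\langle h,F\rangle$ is a nonzero polynomial.

## 3 The Single-Price Setting

### 3.1 Single Price – Observability

Let $d$ be the largest number of prices in a benchmark format, and let $n_0=(2d+3)(D+1)$. Each condition below must hold in all frames with $n\le n_0$. The first two concern all pairs of benchmark frame actions $\alpha,\alpha'$ and apply to any $d$.

- **(G)** $U_{\alpha'}(x')-U_\alpha(x)$ is decodable from the events of all actions.
- **(L)** $U_{\alpha'}(x')-U_\alpha(x)$ is decodable from the events of $\alpha$ and $\alpha'$.

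Now let $d=1$. Take a benchmark format $a$, a position $k$, and a set $K\subseteq\{k-1,k,k+1\}\cap[n]$ containing $k$. Put $\alpha^-=(a,k-1)$ and $\alpha^+=(a,k)$, and define the *jump*
$$J_K=\big(U_{\alpha^+}(x)-U_{\alpha^-}(x)\big)\Big|_{z_i=x\text{ for all }i\in K}.$$
An action *splits* $K$ if it has a price $\xi$ with $\xi,\xi+1\in K$. The following conditions concern all such $a,k,K$.

- **(J1)** $J_{\{k\}}$ is decodable from the $\{k\}$-local events of $\alpha^\pm$.
- **(J2)** $J_K$ is decodable from the $K$-local events of $\alpha^\pm$, together with the $\{k\}$-local events of the actions that do not split $K$.
- **(J3)** $J_{\{k\}}$ is decodable from all events of $\alpha^\pm$, together with the $\{k\}$-local events of all actions.

A game is *trivial* if the differences in (G) never depend on the outcome. Its best benchmark action is then known in advance. For a nontrivial game, let $\kappa$ be the exponent in the first row of Table 1 that applies. If the payoffs have rational coefficients, finitely many rank computations determine $\kappa$.

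### 3.2 Single Price – Upper Bounds

An *estimator* of $f:\Omega\to\mathbb R$ is a random list of $O(1)$ *terms* $(\beta,g)$. Here $\beta$ is an action, $g$ is a function of its signal with $|g|=O(1)$, and
$$\mathbb E\sum_{(\beta,g)}g(Z(\beta,\omega))=f(\omega)\quad\text{for every }\omega.$$
A term has *size* $v$ if $\mathbb E_P\,g(Z(\beta,\omega))^2\le v$ for every smooth $P$.

**Lemma 1.** Let $\alpha,\alpha'$ be benchmark actions and $f=u(\alpha',\cdot)-u(\alpha,\cdot)$. Call a term *direct* if $\beta\in\{\alpha,\alpha'\}$.

1. Under (G), $f$ has an estimator. Under (L), it has one with only direct terms.

If $\alpha=(a,b)$, $\alpha'=(a,b')$ and $0\le\underline b\le b<b'\le\overline b\le1$, then $f$ has estimators with the following properties.

2. Under (L) and (J1), every term is direct and has size $O(b'-b)$.
3. Under (L) and (J2), every term is of one of two kinds. Either it is direct and has size $O(\overline b-\underline b)$, or it has size $O(b'-b)$ and its action lies in a set of $O(1)$ actions determined by $\underline b$, $\overline b$ and the random seed.
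4. Under (G) and (J3), every term is direct or has size $O(b'-b)$.

*Proof.* In parts 2 and 4, take $\underline b=b$ and $\overline b=b'$. Cut $(0,1]$ into *coarse cells* at the prices of $\alpha$ and $\alpha'$, and in parts 2–4 also at $\underline b$ and $\overline b$. The seed $\tau$ consists of independent uniform variables $\tau_1,\dots,\tau_D$ in $(0,1)$. Cutting each coarse cell $(e,e']$ at the points $e+\tau_j(e'-e)$ gives a frame with at most $n_0$ positions.

For $y\in(e,e']$ and $1\le r\le D$, let
$$\pi_r(y)=e+\frac{e'-e}{r}\,\#\{j\le r:\ e+\tau_j(e'-e)<y\}.$$
This function is constant on each refined cell and takes values in $[e,e']$. Applied coordinatewise to a vector $y$, it is the average of $r$ independent copies of a random vector with mean $y$. So for any polynomial $\psi$ of degree at most $D$, the quantity $\mathbb E\psi(\pi_r(y))$ is a polynomial in $1/r$ of degree less than $D$, with constant term $\psi(y)$. Lagrange interpolation gives constants $\lambda_r$, depending only on $D$, such that
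$$\psi(y)=\sum_{r=1}^D\lambda_r\,\mathbb E\,\psi(\pi_r(y)).\tag{1}$$

Let $F=U_{\alpha'}(x')-U_\alpha(x)$. Substitute the actual prices and set $F^\tau=\sum_r\lambda_rF|_{z=\pi_r}$. The polynomial selected at $\omega$ depends only on its type and its coarse cells. By (1), the value of $F^\tau$ at the cells of $\omega$ therefore has expectation $f(\omega)$.

If $F$ is decodable from a family, then $F^\tau$ is a combination of its indicators. Only finitely many frames and families occur, so fixed linear maps provide coefficients of order $\|F^\tau\|_\infty$. Each coefficient times its indicator is a term. This proves part 1.

For the other parts, let $K$ be the set of positions inside $(\underline b,\overline b]$. Obtain $F_0$ from $F$ by substituting $x$ for $x'$ and for every $z_i$ with $i\in K$. We apply the same construction to $F-F_0$ and to $F_0$ separately.

Any family that decodes $F$ also decodes $F-F_0$. The substitution moves each variable by at most $\overline b-\underline b$, so $\|(F-F_0)^\tau\|_\infty=O(\overline b-\underline b)$. The resulting terms have size $O(\overline b-\underline b)$, and they are direct under (L).

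The function $F_0$ does not involve the values inside $(\underline b,\overline b]$, so for it we leave those coarse cells uncut. Then $(b,b']$ is a single position $k$, we have $K\subseteq\{k-1,k,k+1\}$, and $F_0=J_K$. Apply (J1), (J2) or (J3). The $K$-local events give terms of size $O(\overline b-\underline b)$, and the $\{k\}$-local events give terms of size $O(b'-b)$. Actions that do not split $K$ have their prices at grid points outside $(\underline b,\overline b)$, and those points depend only on $\underline b$, $\overline b$ and $\tau$. ∎

The next lemma converts estimators into regret bounds. It holds for any class of laws, with sizes measured over that class.

**Lemma 2.** Let $\mathcal C$ be a set of $N\ge2$ actions. Suppose that for each positive distribution $p$ on $\mathcal C$ the learner can draw a random *design*. A design consists of a finitely supported distribution $q$ on $\mathcal X$ and, for each $\alpha\in\mathcal C$, a list of at most $\Lambda$ terms $(\beta,g)$ with $|g|=O(1)$ and known sizes $v$. Assume that for every law $P$ in the class:

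- (a) the expected sum of $g(Z(\beta,\omega))$ over the list of $\alpha$ is within $\delta$ of $\mathbb E_Pu(\alpha,\omega)$ plus a number independent of $\alpha$;
- (b) the mean of $q$ is within total variation $\gamma$ of $p$;
- (c) $\sum_\alpha p(\alpha)\sum_{\text{list of }\alpha}v/q(\beta)\le V$, where $V\ge1$.

Then some learner has regret $O\big(\sqrt{\Lambda VT\log N}+\Lambda\log N+(\gamma+\delta)T\big)$ against $\mathcal C$, for any adversary using laws from the class.

*Proof.* Let $C\ge2$ bound all $|g|$, and let $\eta\le1/C$. In round $t$, draw a design for the current weights $p_t$, play $\alpha_t\sim q$, and observe $Z_t$. For each term put
$$X=\frac{g(Z_t)\,\mathbb I\{\alpha_t=\beta\}}{q(\beta)},\qquad \tilde X=X\,\mathbb I\{|X|\le1/\eta\}+\min\Big\{C,\frac{\eta v}{q(\beta)}\Big\}.$$
Given the past and the design, $\mathbb EX=\mathbb E_Pg$, $\mathbb E|X|\le C$ and $\mathbb EX^2\le v/q(\beta)$. The added minimum therefore bounds the truncation bias. It follows that
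$$\mathbb EX\le\mathbb E\tilde X\le\mathbb EX+\frac{2\eta v}{q(\beta)},\qquad\mathbb E\tilde X^2\le\frac{4v}{q(\beta)},\qquad|\tilde X|\le\frac2\eta.$$

Let $G_t(\alpha)$ be the sum of $\tilde X$ over the list of $\alpha$, minus $c(\alpha)$. Take $p_t(\alpha)\propto\exp(\eta'\sum_{s<t}G_s(\alpha))$ with $\eta'=\eta/(2\Lambda+2)$. Since $|\eta'G_t|\le1$, the usual potential argument gives, for every $\alpha$,
$$\sum_t\big(G_t(\alpha)-\langle p_t,G_t\rangle\big)\le\frac{\ln N}{\eta'}+\eta'\sum_t\langle p_t,G_t^2\rangle.$$
By Cauchy–Schwarz and (c), $\mathbb E\langle p_t,G_t^2\rangle\le(\Lambda+1)(4V+4)$. By (a), (b) and the bias bound, the regret exceeds the expectation of the left side by at most $(2\eta V+2\delta+3\gamma)T$. Choose $\eta=\min\{1/C,\sqrt{\Lambda\ln N/(VT)}\}$. ∎

**Theorem 1.** In a single-price game with exponent $\kappa$, for every fee, some learner has regret $O(T^\kappa\log^2T)$ against every smooth adversary.

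*Proof.* We may assume $\kappa<1$. Fix a depth $H=O(\log T)$ and a rate $\gamma\le1/2$. For each benchmark format and each closed dyadic interval of length $2^{-H}$, choose an action of least fee with its price in that interval. These actions form $\mathcal C$. By Lipschitzness, restricting the benchmark to $\mathcal C$ costs $O(T2^{-H})$.

Arrange $\mathcal C$ as the leaves of a tree. Below the root, a node at level $k\in\{0,\dots,H\}$ is a format together with a dyadic interval of length $2^{-k}$. Write $p(\nu)$ for the weight of the leaves below a node $\nu$. Lemma 2 is run with the following design.

> **Random Tree Design**
> 1. Draw one seed $\tau$. For each node $\nu$, draw a representative $\alpha_\nu\sim p(\cdot\mid\nu)$.
> 2. Give each non-root node $\nu$ an estimator of $u(\alpha_\nu,\cdot)-u(\alpha_{\mathrm{parent}(\nu)},\cdot)$ from Lemma 1.
> 3. The list of a leaf consists of the terms on its path from the root.
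> 4. To sample from $q$, pick a uniform level, counting the root as a level, and then a node $\nu$ of that level with probability $p(\nu)$. With probability $1-\gamma$, play $\alpha_\nu$. Otherwise play uniformly among the actions of the non-direct terms of $\nu$, or play $\alpha_\nu$ if there are none.

At levels that use part 3 of Lemma 1, the last step samples from the whole set of actions specified there.

The estimators telescope along each path, so (a) holds with $\delta=0$. The non-exploring draw has mean $p$, so (b) holds. Also $\Lambda=O(H)$ and $\log N=O(H)$.

It remains to bound $V$. A direct term of $\nu$ has $q(\beta)=\Omega(p(\nu)/H)$, and any other term has $q(\beta)=\Omega(\gamma p(\nu)/H)$. In (c), the terms of $\nu$ carry weight $p(\nu)$. Level $k$ has $O(2^k)$ nodes, and for $k\ge1$ the two prices at each node differ by at most $2^{1-k}$. At level $0$ we always use part 1, with direct terms if (L) holds.

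*Case $\kappa=1/2$.* Use part 2 and $\gamma=0$. Each level contributes $O(H2^k2^{-k})$, so $V=O(H^2)$. Take $2^H\asymp\sqrt T$.

*Case $\kappa=3/5$.* Fix $s\ge1$. At levels $k\le s$ use part 1 with direct terms, which contributes $O(H2^s)$ per level. At levels $k>s$ use part 3, with $[\underline b,\overline b]$ the interval of the ancestor at level $k-s$. The direct terms contribute $O(H2^k2^{s-k})$.

All level-$k$ nodes below one ancestor $\nu'$ explore the same set of actions, so these actions have $q(\beta)=\Omega(\gamma p(\nu')/H)$. The remaining terms of those nodes contribute $O(H2^{-k}/\gamma)$ in total, and there are $O(2^{k-s})$ ancestors. Thus $V=O(H^2(2^s+2^{-s}/\gamma))$. Take $2^s\asymp T^{1/5}$, $\gamma=T^{-2/5}$ and $2^H\asymp\sqrt T$.

*Case $\kappa=2/3$.* Use part 4. Level $k$ contributes $O(H2^k+H/\gamma)$, so $V=O(H^2(2^H+1/\gamma))$. Take $2^H\asymp T^{1/3}$ and $\gamma=T^{-1/3}$.

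*Case $\kappa=3/4$.* Use part 1, so $V=O(H^22^H/\gamma)$. Take $2^H\asymp T^{1/4}$ and $\gamma=T^{-1/4}$.

In every case Lemma 2 gives the stated bound. ∎

### 3.3 Single Price – Lower Bounds

In some games the environment can imitate any small fee.

**Definition 2.** A single-price game is *flexible* if there are $\sigma'>\sigma$, $\delta_0>0$ and an open interval $I_0\subset(0,1)$ with the following property. For each $\phi:\mathcal X\to\mathbb R$ with sup norm and Lipschitz constant at most $\delta_0$, there is a law $Q$ with marginal densities at most $1/\sigma'$ such that every benchmark action with price in $I_0$ maximizes $\mathbb E_Qu-\phi$ over $\mathcal X$.

**Theorem 2.** In a nontrivial single-price game with exponent $\kappa$, there is a Lipschitz fee, independent of $T$, under which every learner has regret $\Omega(T^\kappa/\log^2T)$ in some smooth i.i.d. environment. If the game is flexible, this holds with zero fee.

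*Proof.* By the definition of $\kappa$, one of the following rows applies. The number $N$ is rounded to a power of two.

| Case | $\kappa$ | $N$ | $I_{\rm in}$ | $I_{\rm out}$ |
|---|---|---|---|---|
| nontrivial | $1/2$ | $2$ | $1$ | $1$ |
| (J1) fails | $3/5$ | $T^{1/5}$ | $1/N$ | $N$ |
| (L) fails | $2/3$ | $2$ | $0$ | $1$ |
| (J2) fails | $2/3$ | $T^{1/3}$ | $1/N$ | $1$ |
| (J3) fails | $3/4$ | $T^{1/4}$ | $0$ | $1/N$ |
| (G) fails | $1$ | $2$ | $0$ | $0$ |

**The construction.** We build a frame carrying a probability $\mu_N$ and signed measures $h_1,\dots,h_N$ of total mass zero, with $|h_i|\le O(N)\mu_N$. Each position gets an interval of $(0,1)$, its *zone*. The zones are disjoint and ordered like the positions. Placing the positions independently and uniformly in their zones yields measures $\bar\mu_N$ and $\bar h_i$ on $\Omega$. Given the placement, a real action behaves as a frame action $\beta$, for which we define
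$$\mathcal I_i(\beta)=\sum_{E\text{ event of }\beta}\frac{h_i(E)^2}{\mu_N(E)},\qquad\text{with }0/0=0.$$

We also choose a set $S$ of benchmark actions and a neighborhood $S'$ of constant radius, both independent of $N$, and disjoint sets $S_1,\dots,S_N\subseteq S'$. They will satisfy three properties.

- (A) The marginal densities of $\bar\mu_N$ and the total mass of $|\bar h_i|$ are $O(1)$.
- (B) Some $\alpha_i\in S\cap S_i$ has $\langle\bar h_i,u(\alpha_i,\cdot)\rangle\ge\langle\bar h_i,u(\beta,\cdot)\rangle+1$ for all $\beta\in S'\setminus S_i$.
- (C) For every placement, $\frac1N\sum_i\mathcal I_i$ is $O(I_{\rm in})$ on $S'$ and $O(I_{\rm out})$ elsewhere.

**The rows with $N=2$.** Take a certificate $h$ for the failed condition and the pair $\alpha,\alpha'$. In the first row, take a difference of two point masses at which $U_{\alpha'}-U_\alpha$ differs. In each case $h$ has total mass zero.

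A nonzero polynomial does not vanish on an open set. We can therefore choose real positions and prices, strictly ordered as the frame prescribes, at which $\langle h,U_{\alpha'}-U_\alpha\rangle\ne0$. Take small zones around the positions. Let $S$ consist of the two real actions, and let $S_1,S_2$ be small balls around them. With $\mu_2$ uniform and $h_1=-h_2$ a suitable multiple of $h$, properties (A)–(C) are immediate.

**The other rows.** Take a certificate $h$ for $J_K$, where $K=\{k\}$ for (J1) and (J3). Enlarge the frame by replacing $K$ with $N$ consecutive copies. In each copy, double the position $k$ into $k^-<k^+$. Let $\iota_i^\pm$ embed the old frame in the new one by sending $K$ to copy $i$ and $k$ to $k^\pm$. Define
$$h_i=\iota_i^-h-\iota_i^+h,\qquad\mu_N=\frac1{2N}\sum_{i,\pm}\iota_i^\pm(\text{uniform law on }\Omega_n).$$
Then $|h_i|\le O(N)\mu_N$. An outcome with no coordinate in $K$ is fixed by every embedding, so it has $\mu_N$-mass $1/|\Omega_n|$.

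After rescaling $h$, we may choose zones for the positions outside $K$, and an interval $I'$ in the place of $K$, such that $\langle h,J_K\rangle\ge2$ whenever $x\in I'$ and each $z_j$ lies in its zone. Let $I$ be the middle third of $I'$. Divide $I$ into $N$ equal blocks, and block $i$ into equal zones for the positions of copy $i$. Put
$$S=\{a\}\times I,\qquad S'=\{a\}\times I',\qquad S_i=\{a\}\times\text{block }i.$$
Each copy has mass $O(1/N)$ and zones of length $\Omega(1/N)$, which gives (A).

Let $\alpha_i$ post the price that separates the zones of $k^-$ and $k^+$ in block $i$. It acts as $\alpha^+$ on $\iota_i^-h$ and as $\alpha^-$ on $\iota_i^+h$. Hence $\langle\bar h_i,u(\alpha_i,\cdot)\rangle\ge2-O(1/N)$. A price outside block $i$ has the same comparisons under both embeddings, so its pairing with $\bar h_i$ is $O(1/N)$. This gives (B).

For (C), fix $i$ and $\beta$. Let $\beta^\pm$ be the old frame actions obtained by pulling $\beta$ back through $\iota_i^\pm$. The preimage $E^\pm$ of an event $E$ of $\beta$ is empty or an event of $\beta^\pm$, and $h_i(E)=h(E^-)-h(E^+)$. We have three bounds.

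- (R1) Always $\mathcal I_i(\beta)=O(N)$, because $|h_i|\le O(N)\mu_N$.
- (R2) If $h$ vanishes on the $K$-local events of both $\beta^\pm$, then $\mathcal I_i(\beta)=O(1)$. Indeed, $h_i(E)\ne0$ forces $E^-$ or $E^+$ to contain an outcome with no coordinate in $K$, and then $\mu_N(E)\ge1/|\Omega_n|$.
- (R3) If $\beta^-=\beta^+$ and $h$ vanishes on its $\{k\}$-local events, then $\mathcal I_i(\beta)=0$. Indeed, if the signal of $E$ reveals neither $k^-$ nor $k^+$ of copy $i$, then $E^-=E^+$. Otherwise each $E^\pm$ is empty or $\{k\}$-local.

Say that an action *touches* copy $i$ if it has a price in block $i$. An action touches $O(1)$ copies. For an untouched copy, $\beta^-=\beta^+$ and this action does not split $K$.

*If (J1) fails,* an action in $S'$ always pulls back to $\alpha^-$ or $\alpha^+$. Then (R3) gives zero on untouched copies and (R2) gives $O(1)$ on the touched one. For other actions use (R1).

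*If (J2) fails,* (R3) gives zero on untouched copies for every action, and (R1) then gives $I_{\rm out}=1$. For an action in $S'$, the two pullbacks at the touched copy either coincide and do not split $K$, or both lie in $\{\alpha^-,\alpha^+\}$. So (R3) or (R2) gives $O(1)$.

*If (J3) fails,* every action has $\mathcal I_i=0$ on untouched copies by (R3), and $\mathcal I_i=O(1)$ on touched copies by (R2). For an action in $S'$, the measure $h$ vanishes on all events of both pullbacks, so $\mathcal I_i=0$. This proves (C).

**The laws and the fee.** In the rows with $N=2$, let $\mu=\bar\mu_2$ and $w=1$. Otherwise let $\mu=\sum_{j\ge1}\frac6{\pi^2j^2}\bar\mu_{2^j}$, and let $w\asymp1/\log^2T$ be the weight of $\bar\mu_N$ in $\mu$. Let $W$ be a law under which all coordinates equal one uniform variable. For small constants $\rho$ and then $\epsilon_0$, set
$$P_0=(1-\rho)W+\rho\mu,\qquad P_i=P_0+\epsilon\bar h_i,\qquad\epsilon=\epsilon_0\,w\,T^{\kappa-1}.$$
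In every row $NT^{\kappa-1}=O(1)$, so $\epsilon|h_i|\le\rho w\mu_N/2$. By (A), all these measures are smooth laws.

Let $\Delta=\min\{1,\operatorname{dist}(\cdot,S)\}$ and $c=\mathbb E_{P_0}u+\Delta$. This fee is Lipschitz and independent of $T$. Under $P_0$ the expected net payoff is $-\Delta$, so each round outside $S'$ costs $\Omega(1)$. Under $P_i$ it is $-\Delta+\epsilon\langle\bar h_i,u\rangle$, so by (A) and (B) each round outside $S_i$ costs at least $\epsilon$. No round has negative expected regret.

**The testing argument.** Use convexity of KL divergence to condition on the mixture component and the placement, and then apply $\mathrm{KL}\le\chi^2$. The divergence from the signal law of an action under $P_0$ to its law under $P_i$ is at most $\frac{2\epsilon^2}{\rho w}\mathbb E\,\mathcal I_i$.

Let $T'$ be the expected number of rounds outside $S'$ under $P_0$. By the chain rule and (C), the divergence between the transcripts under $P_0$ and $P_i$, averaged over $i$, is
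$$O\Big(\frac{\epsilon^2}w\,(TI_{\rm in}+T'I_{\rm out})\Big).$$
In every row $I_{\rm in}=O(T^{1-2\kappa})$ and $I_{\rm out}=O(T^{2-3\kappa})$.

If $T'\ge T^\kappa$, the regret under $P_0$ is $\Omega(T^\kappa)$. Otherwise the average divergence is $O(\epsilon_0^2)$, which we make at most $1/8$. By Pinsker's inequality, the expected number of rounds in $S_i$ under $P_i$ is then at most $T/N+T/4\le3T/4$ on average over $i$. Some $P_i$ therefore causes regret at least $\epsilon T/4=\Omega(T^\kappa/\log^2T)$.

**Flexible games.** Choose all zones and the prices of $S'$ inside $I_0$. Replace $W$ by the law $Q$ that Definition 2 provides for $\phi=-\rho(\mathbb E_\mu u+\Delta)/(1-\rho)$, with $\rho$ small. Then
$$\mathbb E_{P_0}u=(1-\rho)(\mathbb E_Qu-\phi)-\rho\Delta.$$
Up to an additive constant, this equals $-\rho\Delta$ on $S'$ and is at most $-\rho\Delta$ elsewhere. The same argument now applies with zero fee. ∎

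### 3.4 Single Price – Auctions, Pricing and Trade

In a first-price auction, the outcome consists of the learner's valuation $V$ and the competing bids, the highest being $M$. The payoff is $(V-b)\mathbb I\{M\le b\}$. A *disclosure rule* is any threshold feedback that reports whether the learner won, and reveals $V$ if it did. Additional non-benchmark formats may offer the same auction under other rules, for a fixed positive charge.

**Corollary 1.** Let $\sigma<1/4$. For any such auction with zero fee, the minimax regret is $\tilde\Theta(T^\kappa)$ with $\kappa\in\{1/2,3/5,2/3\}$, in both smooth i.i.d. and smooth adversarial environments. In particular:

- $\kappa=1/2$ if $M$ is always revealed;
- $\kappa=2/3$ if nothing else is revealed, or if $M$ is revealed only after a loss;
- $\kappa=3/5$ if, in the previous case, the learner can pay for a format that always reveals $M$.

*Proof.* Each payoff is decodable from its own signal. Hence (L) holds, and (G) and (J3) follow.

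For flexibility, let all competing bids equal a uniform $M$. Given $M=s$, let $V$ be uniform on an interval of length $1/4$ centered at $\min\{\max\{2s,1/4\},3/4\}+\phi'(s)$, where $\phi'$ is the derivative of $\phi$ on the benchmark format. The derivative of $\mathbb E_Qu-\phi$ is then positive below $1/8$, zero on $[1/8,3/8]$, and negative above $3/8$. Charged formats remain worse when $\delta_0$ is small. So Theorems 1 and 2 apply with zero fee.

For the three rules only $V$ and $M$ matter. The jump is supported on $\{M=k\}$ and depends only on $V$ there. If $M$ is always revealed, $\alpha^+$ reveals both coordinates on that set, so (J1) holds.

For the second item, take $n=4$, $k=2$ and $h=\delta_{(3,2)}-\delta_{(4,2)}$ in coordinates $(V,M)$. A losing bid cannot distinguish these two outcomes. A winning bid puts them in events that contain $(3,1)$ and $(4,1)$, so those events are not $\{2\}$-local. Since $\langle h,J_{\{2\}}\rangle=z_3-z_4$, both (J1) and (J2) fail.

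With the paid format, (J1) still fails. But (J2) holds, because the paid action with price $n$ reveals $(V,M)$ and splits no $K$. ∎

The other entries of Table 1 are checked in the same way.

- **Second-price auctions,** with $(V,M)$ revealed after a win. Both (L) and (J1) hold as above.
- **Newsvendor,** with payoff $\min\{y,b\}-b/2$ and demand revealed when $y\le b$. Condition (L) holds and the jump is zero.
- **Pricing,** with payoff $b\,\mathbb I\{y>b\}$ and one bit of feedback. Condition (L) holds. For $n=3$ and $k=2$, the measure $\delta_2$ refutes (J1) and (J2). A paid report of $y$ restores (J2).
- **Taxation,** with payoff $(b+\lambda(y-b))\mathbb I\{y>b\}$, $\lambda\in(0,1)$, and one bit. Conditions (G) and (J3) hold, since $\mathbb I\{y=k\}$ is a difference of events of $\alpha^\pm$. For $n=2$ and prices $0$ and $2$, the measure $\delta_1-\delta_2$ refutes (L).
- **Bilateral trade,** with payoff $(y_2-y_1)\mathbb I\{y_1\le b<y_2\}$. Even if both comparisons are shown, $(\delta_1-\delta_2)\otimes(\delta_3-\delta_4)$ refutes (G). Adding actions $x_1\le x_2$ that report $\mathbb I\{y_1\le x_1,\,y_2>x_2\}$ restores (G), by differencing in one price. Then $\delta_{(2,3)}-\delta_{(2,4)}$ with $n=4$ and $k=2$ refutes (J3).

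## 4 Beyond One Price

### 4.1 Several Prices – A $T^{3/4}$ Gap Theorem

Call a law *dispersed* if, for all indices $i_1,\dots,i_r$ and all pairwise disjoint intervals $I_1,\dots,I_r$,
$$P(y_{i_1}\in I_1,\dots,y_{i_r}\in I_r)\le\sigma^{-1}\prod_j|I_j|.$$
This class is convex and contains every law with joint density at most $1/\sigma$. It also permits ties.

In this subsection every format is a benchmark, and the fee is fixed. Given real actions $\alpha,\alpha'$, form the refined frame of Lemma 1 and substitute their actual prices into $U_{\alpha'}-U_\alpha$. Write $\alpha\sim\alpha'$ if the result is decodable from all events. Under (G), this holds for every pair.

**Lemma 3.** Suppose that the minimax regret in dispersed i.i.d. environments is not $\Omega(T)$. Then there is an action $\alpha_*$ such that, for every dispersed $P$, the supremum of $\mathbb E_Pu_c$ over $\mathcal X_*=\{\alpha:\alpha\sim\alpha_*\}$ equals its maximum over $\mathcal X$.

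*Proof.* Define a law $\mu$ by choosing $r$ uniformly in $[m]$ and placing a uniform outcome of the $r$-frame at $r$ sorted independent uniform points. This law is dispersed up to a constant factor. With $W$ as in Theorem 2 and $\rho$ small, $P_*=(1-\rho)W+\rho\mu$ is dispersed with a constant strictly below $1/\sigma$.

Let $\alpha_*$ be optimal for $P_*$. Fix $P$ and let $\alpha_s$ be optimal for $P_s=(1-s)P+sP_*$, with $\alpha_1=\alpha_*$. Since $\alpha_s$ is $O(s)$-optimal for $P$, it suffices to show that $\alpha_s\sim\alpha_*$ for all $s>0$.

Suppose this fails at $s_0$. Place a certificate in small zones inside the cells of the frame, as in Theorem 2. The resulting signed measure $\bar h$ is invisible to every signal, and
$$\langle\bar h,u(\alpha_{s_0},\cdot)-u(\alpha_*,\cdot)\rangle\ne0.$$
Moreover, $|\bar h|$ is at most a constant multiple of $\mu$. So for some $\epsilon>0$, the measure $P_s+\lambda\bar h$ is a dispersed law whenever $s\in[s_0,1]$ and $|\lambda|\le\epsilon$. Let $\Phi(s,\lambda)$ be its optimal net payoff, which is convex in $\lambda$.

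No learner can distinguish $P_s+\epsilon\bar h$ from $P_s-\epsilon\bar h$. Its average regret on the two is therefore at least
$$T\big(\tfrac12\Phi(s,\epsilon)+\tfrac12\Phi(s,-\epsilon)-\Phi(s,0)\big).$$
By assumption the bracket vanishes. Hence $\Phi(s,\cdot)$ is affine, and its slope is $B(s)=\langle\bar h,u(\alpha_s,\cdot)\rangle$.

Let $A(s)=\langle P_*-P,u(\alpha_s,\cdot)\rangle\in[-1,1]$. For $s<s'$, evaluate $\alpha_s$ under $P_{s'}\pm\epsilon\bar h$ and then use its optimality under $P_s$. This gives
$$\epsilon|B(s')-B(s)|\le\Phi(s',0)-\mathbb E_{P_{s'}}u_c(\alpha_s,\omega)\le(s'-s)\big(A(s')-A(s)\big).$$
Summing over $j$ equal steps from $s_0$ to $1$ yields $\epsilon|B(1)-B(s_0)|\le2/j$ for every $j$. Thus $B(1)=B(s_0)$, a contradiction. ∎

**Theorem 3.** For every threshold game in which all formats are benchmarks, and every fee, one of the following holds:

- every learner has regret $\Omega(T)$ in some dispersed i.i.d. environment;
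- some learner has regret $\tilde O(T^{3/4})$ against every dispersed adversary.

The second alternative holds whenever (G) does.

*Proof.* Take $\mathcal X_*$ from Lemma 3. If (G) holds, take any $\alpha_*$ and $\mathcal X_*=\mathcal X$. The average of the adversary's laws is dispersed, so it suffices to compete with $\mathcal X_*$. In each cube of side $1/T$ that meets $\mathcal X_*$, choose an action of $\mathcal X_*$ whose fee is within $1/T$ of the infimum there. These actions form a set $\mathcal C$ of polynomial size, and the restriction costs $O(1)$ regret.

Let $F:\Omega_n\to\mathbb R$ be bounded by $O(1)$ and lie in the span of the event indicators. For $\zeta\in[0,1)^{n-1}$, not necessarily sorted, define
$$F_\zeta(\theta,y)=F\big(\theta,(1+\#\{j:\zeta_j<y_i\})_{i\le m}\big).$$
Replace each frame price $\xi$ by the $\xi$-th smallest entry of $\zeta$, and the frame prices $0$ and $n$ by $0$ and $1$. This writes $F_\zeta$ as a sum of $O(1)$ bounded terms whose actions depend only on $\zeta$. By the proof of Lemma 1, for each $\alpha\in\mathcal C$ the difference $u(\alpha,\cdot)-u(\alpha_*,\cdot)$ is the expectation of such an $F_\zeta$, with $F$ and $\zeta$ random and $n\le n_0$.

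Let $\epsilon=2^{-H}\asymp T^{-1/4}$, and write $\zeta_j^{(k)}=2^{-k}\lfloor2^k\zeta_j\rfloor$. Rounding $\zeta$ to $\zeta^{(H)}$ changes $\mathbb E_PF_\zeta$ by $O(\epsilon)$. Telescoping in each coordinate gives
$$F_{\zeta^{(H)}}=\sum_{\mathbf k\in\{0,\dots,H\}^{n-1}}\nabla_{\mathbf k}F.$$
In coordinate $j$, the operator $\nabla_{\mathbf k}$ evaluates at $0$ if $k_j=0$. Otherwise it takes the difference between the values at $\zeta_j^{(k_j)}$ and $\zeta_j^{(k_j-1)}$.

For $k_j\ge1$, let $I_j$ be the left-open dyadic interval of length $2^{1-k_j}$ that starts at $\zeta_j^{(k_j-1)}$. The function $\nabla_{\mathbf k}F$ vanishes unless every $I_j$ contains a coordinate of $y$. Let $w$ be the product of the lengths of the distinct inclusion-minimal intervals among the $I_j$. Those intervals are disjoint, so dispersion gives $|\mathbb E_P\nabla_{\mathbf k}F|=O(w)$. Discard the summands with $w<\epsilon$, at a total bias of $\tilde O(\epsilon)$.

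For fixed $\mathbf k$, only $O(1/\epsilon)$ tuples $(I_j)$ survive. There are $O(1)$ ways to specify which intervals are minimal and which minimal interval each other one contains. The minimal intervals can then be chosen in at most $1/w\le1/\epsilon$ ways, and they determine the rest. Each tuple determines the evaluation points up to $O(1)$ choices. So all surviving terms, for all $\alpha$ and all seeds, use one fixed set $\mathcal B$ of $\tilde O(1/\epsilon)$ actions.

Apply Lemma 2 with $q=(1-\epsilon)p+\epsilon\,\mathrm{Unif}(\mathcal B)$. Here $\Lambda=\tilde O(1)$, $\delta=\tilde O(\epsilon)$, $\gamma=\epsilon$ and $V=\tilde O(\epsilon^{-2})$. The regret is $\tilde O(\sqrt T/\epsilon+\epsilon T)=\tilde O(T^{3/4})$. ∎

The exponent cannot be lowered in general. For small enough $\sigma$, two-price bilateral trade has minimax regret $\tilde\Theta(T^{3/4})$ under bounded joint densities (Cesa-Bianchi et al., 2023).

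### 4.2 Piecewise-Affine Feedback – Undecidability

Our tests are finite because signals reveal values without transforming them. Allowing simple transformations removes any hope of a computable classification.

**Theorem 4.** Consider games with two actions, finitely many types, two hidden values, piecewise-constant payoffs and piecewise-affine signals, all specified by rational data. No algorithm distinguishes those with regret $O(\sqrt T)$ against every adversary from those with regret $\Omega(T)$ in smooth i.i.d. environments.

*Proof.* Halting from empty counters is undecidable for two-counter machines (Minsky, 1967). We may assume that no instruction enters the start state, and that the machine empties its counters before halting.

Encode the counter value $r$ by a number in $(2^{-r-1},2^{-r}]$. Incrementing halves this number, decrementing doubles it, and the zero test compares it with $1/2$. One machine step is thus a piecewise-affine map $F$ on configurations $\chi=(\text{state},y_1,y_2)$. Let $F$ send the halting state to the start state, leaving $y$ unchanged, and put $A=\{\text{start}\}\times(1/2,1]^2$.

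An outcome is $(j,\chi)$ with $j\in\{0,1\}$.

- Action 1 reveals $Z_1=\chi$ and pays $\mathbb I\{j=1,\chi\in A\}$.
- Action 2 reveals $Z_2=F^j(\chi)$ and pays $\mathbb I\{j=0,\chi\in A\}$.

Suppose the machine halts. Then some iterate of $F$ is the identity on $A$. Averaging the images of the uniform law on $A$ along this cycle gives an $F$-invariant law $\nu$ with bounded density. Let $W$ have uniform marginals and be supported outside the start state. For small $\rho$, the two laws $(1-\rho)W+\rho(\delta_j\otimes\nu)$ with $j=0,1$ are smooth. They give identical signals but have different optimal actions, so the regret is linear.

Suppose the machine does not halt. Then no orbit starting in $A$ returns to $A$. The function $g(\chi)=\mathbb I\{F^r(\chi)\in A\text{ for some }r\ge0\}$ satisfies $g-g\circ F=\mathbb I_A$. The payoff of action 1 minus that of action 2 therefore equals
$$\big(2g(Z_1)-\mathbb I_A(Z_1)\big)-2g(Z_2).$$
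So the game has the same regret as a two-armed bandit with bounded observed rewards, and Exp3 achieves $O(\sqrt T)$ (Auer et al., 2002). ∎

## 5 Conclusion

For a single-price benchmark, threshold games in smooth environments have exactly five nontrivial worst-fee regimes, and finite linear algebra decides among them. With several prices, no rate exceeds $T^{3/4}$ by more than logarithmic factors unless it is linear.

Several questions remain open. We do not determine the exact exponent of a multi-price game, or that of a non-flexible game under a particular fee. We also do not treat environments with atoms, or those restricted by independence or shape assumptions. Finally, we have not optimized the dependence on the description of the game or on $\sigma$.
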